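\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\newcommand{\tr}{\ensuremath{T}}
\newcommand{\fa}{\ensuremath{F}}
\newcommand{\lef}{\mathbin{\triangleleft}}
\newcommand{\rig}{\mathbin{\triangleright}}
\newcommand{\leftand}{\mathbin{{}_{\circ}\!\wedge}}
\newcommand{\leftor}{\mathbin{{}^{\circ}\!\vee}}
\newcommand{\fr}{\ensuremath{\mathit{fr}}}
\newcommand{\rp}{\ensuremath{\mathit{rp}}}
\newcommand{\con}{\ensuremath{\mathit{cr}}}
\newcommand{\wm}{\ensuremath{\mathit{wm}}}
\newcommand{\RV}{\ensuremath{\mathit{Val}}}
\newcommand{\Bin}{T_C^{1,2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Binary Connectives in Proposition Algebra:\\
A Short Proof of Functional Incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential propositional logic the evaluation of an atom can change the
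replies to later queries. Bergstra and Ponse proved that if-then-else is then
not a composition of unary and binary connectives, even when an immediately
repeated query is required to give the same reply and to have no further effect.
We give a short proof of this theorem. A valuation algebra with four elements
determines what a defining term must do under four ordinary truth assignments,
and one structural induction shows that no term built from binary connectives
does this. No axiomatization or normal form is used. The same induction shows
that if-then-else is not definable modulo weakly memorizing valuation
congruence, a case left open in their 2008 paper, and that two atoms suffice
for this.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A sequential propositional statement prescribes which atoms are queried and in
which order. Its basic connective is Hoare's conditional $x\lef y\rig z$
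\cite{Hoa85}, which evaluates $y$ and continues with $x$ on the reply \tr\ and
with $z$ on the reply \fa. Negation and the short-circuit connectives are
special cases:
\[
\neg x=\fa\lef x\rig\tr,\qquad
x\leftand y=y\lef x\rig\fa,\qquad
x\leftor y=\tr\lef x\rig y.
\]
If queries have no side effects, the conditional can be recovered as
$(y\leftand x)\leftor(\neg y\leftand z)$. But this term may query $y$ again
after $x$, and an environment with side effects can detect that.

The main theorem of Bergstra and Ponse's paper on proposition
algebra~\cite{BP08,BP11} says that no other term succeeds, whichever definable
unary and binary connectives are allowed. They prove this for free valuation
congruence \cite[Thm.~12.2]{BP08} and, in a stronger form, for contractive
valuation congruence \cite[Thm.~12.3]{BP08}. In both cases they show that
already the closed statement $a\lef b\rig c$ cannot be expressed. The
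contractive case occupies an appendix, in which a minimal counterexample is
decomposed and its possible forms modulo contraction are excluded in a nested
case distinction.

We prove the theorem in its strongest form, for $a\lef b\rig c$ and modulo
contraction. The idea is to follow evaluations in which all replies are fixed in
advance. A subterm then does the same thing each time it is called, so a binary
connective can be analyzed without knowing which connective it is. The
argument depends only on the definitions.

We recall these definitions in Section~\ref{sec:val} and record two elementary
facts about evaluation in Section~\ref{sec:runs}. Section~\ref{sec:cr} contains
the proof. In Section~\ref{sec:wm}, which is not needed for that proof, we treat
weakly memorizing valuations. Conclusions and related work are in
Section~\ref{sec:conc}.

\section{Valuation algebras and binary connectives}
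\label{sec:val}
The definitions in this section are those of~\cite{BP08}. Let $A$ be a countable
set of atoms and $X$ a countably infinite set of variables. Terms are built from
\tr, \fa, atoms and variables with $\_\lef\_\rig\_\,$. A closed term is a
\emph{propositional statement}. We write $x\circ y$ for $y\lef x\rig y$.

A \emph{valuation algebra} is a set \RV\ of valuations with, for each $d\in A$,
a reply function $y_d:\RV\to\{\tr,\fa\}$ and a derivative
$\partial_d:\RV\to\RV$. It contains two \emph{constant valuations} $\tr_\RV$ and
$\fa_\RV$, which are fixed by all derivatives and at which all replies are \tr\
and \fa, respectively. The result $P/H$ of evaluating $P$ over $H\in\RV$, and the
valuation $\partial_P(H)$ that remains, are given by $\tr/H=\tr$, $\fa/H=\fa$,
$d/H=y_d(H)$, $\partial_\tr(H)=\partial_\fa(H)=H$, and
\[
(P\lef Q\rig R)/H=S/\partial_Q(H),\qquad
\partial_{P\lef Q\rig R}(H)=\partial_S(\partial_Q(H)),
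\]
where $S$ is $P$ if $Q/H=\tr$ and $S$ is $R$ otherwise.

We consider four classes of valuation algebras. Each class also satisfies the
conditions listed before it, for all $d,e\in A$ and $H\in\RV$.
\begin{enumerate}
\item \emph{Free} (\fr): no condition.
\item \emph{Repetition-proof} (\rp): $y_d(\partial_d(H))=y_d(H)$.
\item \emph{Contractive} (\con): $\partial_d(\partial_d(H))=\partial_d(H)$.
\item \emph{Weakly memorizing} (\wm): if $y_e(\partial_d(H))=y_d(H)$, then
$H'=\partial_e(\partial_d(H))$ satisfies $\partial_d(H')=H'$ and
$y_d(H')=y_d(H)$.
\end{enumerate}
For such a class $K$, the relation $=_K$ is the largest congruence on
propositional statements under which related statements have equal results over
all valuations of all algebras in $K$. Thus
${=_\fr}\subseteq{=_\rp}\subseteq{=_\con}\subseteq{=_\wm}$. If $P=_KQ$, then also
$P\circ d=_KQ\circ d$, so in each algebra in $K$ we have
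\begin{equation}
\label{eq:probe}
P/H=Q/H\quad\text{and}\quad
y_d(\partial_P(H))=y_d(\partial_Q(H))\quad\text{for all $H$ and $d$.}
\end{equation}

A \emph{binary connective} is any term $f(x,y)$ built from $x$, $y$, \tr\ and
\fa\ with the conditional. Either variable may occur any number of times, so
unary connectives are included. The set $\Bin(A)$ is generated by
\begin{equation}
\label{eq:grammar}
P::=\tr\mid\fa\mid d\mid f(P,P)\qquad
(d\in A,\ f\text{ a binary connective}),
\end{equation}
and $\Bin(X)$ is generated in the same way with variables in place of atoms. The
conditional is \emph{expressible modulo $=_K$} if for some $t\in\Bin(X)$ all
closed instances of $t=x\lef y\rig z$ hold modulo $=_K$.

\section{Runs and traces}
\label{sec:runs}
Each propositional statement has an \emph{evaluation tree}~\cite{Sta12,BP15}.
The trees of \tr\ and \fa\ are leaves. The tree of an atom $d$ has root $d$, left
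leaf \tr\ and right leaf \fa. The tree of $P\lef Q\rig R$ is that of $Q$ with
each leaf \tr\ replaced by the tree of $P$ and each leaf \fa\ by the tree of $R$.
By structural induction, evaluation over a valuation walks down this tree. At a
node $d$ it queries $d$, goes left on \tr\ and right on \fa, and applies
$\partial_d$ to the valuation. The leaf that it reaches is the result.

An \emph{assignment} is a function $\alpha:A\to\{\tr,\fa\}$. The \emph{run} of
$P$ under $\alpha$ is the walk in which every query $d$ gets the reply
$\alpha(d)$. Its \emph{trace} is the word of atoms queried, and its \emph{value}
is the leaf reached. We define runs of open terms by treating variables as atoms.
Two facts will be used.
\begin{enumerate}
\item[(D)] \emph{Determinism.} Two walks down the same tree make the same
queries up to and including the first query on which their replies differ. If
there is no such query, they reach the same leaf. In particular, the first query
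of a term is the same in all its runs.
\item[(S)] \emph{Substitution.} Let $U$ and $V$ have values $u$ and $v$ under
$\alpha$. Then the run of $f(U,V)$ under $\alpha$ is the run of $f(x,y)$ under
$x\mapsto u$, $y\mapsto v$, with each query $x$ replaced by the run of $U$ under
$\alpha$ and each query $y$ by that of $V$. We refer to these queries as
\emph{calls} to $U$ and $V$.
\end{enumerate}
Fact (D) holds because the replies determine the walk, and (S) follows by
structural induction on $f$.

\section{Expressiveness modulo $=_\con$}
\label{sec:cr}
In this section we prove the main theorem.

\begin{theorem}[Bergstra and Ponse~\cite{BP08}]
\label{thm:cr}
Let $a,b,c\in A$ be distinct and let $K\in\{\fr,\rp,\con\}$. No $P\in\Bin(A)$
satisfies $P=_K a\lef b\rig c$. Hence, if $|A|>2$, the conditional is not
expressible modulo $=_K$.
\end{theorem}

The proof uses four assignments. For $j\in\{\tr,\fa\}$, let $\alpha_j$ and
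$\gamma_j$ give the value $j$ to all atoms other than $b$, and let
$\alpha_j(b)=\tr$ and $\gamma_j(b)=\fa$.

\begin{definition}
\label{def:reads}
A propositional statement \textbf{reads $a$} if under $\alpha_\tr$ and
$\alpha_\fa$ its values differ and both its traces are in $b^*a^*$. It
\textbf{reads $c$} if under $\gamma_\tr$ and $\gamma_\fa$ its values differ and
both its traces are in $b^*c^*$.
\end{definition}

If a statement reads $a$, then both of these traces contain $a$, since by (D) a
trace in $b^*$ would make the two values equal. The same holds for $c$. As an
example, $(b\leftand a)\leftor(\neg b\leftand c)$ reads $c$, but it does not read
$a$ because its trace under $\alpha_\fa$ is $bab$.

\begin{lemma}
\label{lem:key}
No $P\in\Bin(A)$ reads both $a$ and $c$.
\end{lemma}

\begin{proof}
We use induction on~\eqref{eq:grammar}. The constants read nothing, and an atom
can only read itself. Suppose that $P=f(U,V)$ reads both $a$ and $c$, while
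neither $U$ nor $V$ reads both.

The values of $P$ under $\alpha_\tr$ and $\alpha_\fa$ differ. By (S) and by (D)
applied to $f$, some argument is called in both runs and returns different
values. Its traces are factors of those of $P$, so it reads $a$. Likewise, some
argument is called under both $\gamma_\tr$ and $\gamma_\fa$ and reads $c$. These
are different arguments, say $U$ reads $a$ and $V$ reads $c$. All runs of $P$
begin with a call to the same argument. We assume that this is $U$; otherwise,
exchange $(U,a,\alpha)$ and $(V,c,\gamma)$ in the next paragraph.

Since $U$ is called under $\gamma_\tr$, the run of $P$ under $\gamma_\tr$ begins
with one or more calls to $U$, all returning the same value $w$, followed by a
call to $V$. Since $U$ reads $a$, it has value $w$ under some $\alpha_j$. By (D),
the run of $P$ under $\alpha_j$ begins with those same calls, so it calls $V$
after $U$. The call to $U$ queries $a$. The call to $V$ begins with $b$ or $c$,
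because under $\gamma_\tr$ the trace of $V$ is a nonempty word in $b^*c^*$, and
the first query is the same in all runs. So the trace of $P$ under $\alpha_j$ is
not in $b^*a^*$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:monitor}
If $P=_\con a\lef b\rig c$, then $P$ reads both $a$ and $c$.
\end{lemma}

\begin{proof}
Fix $j\in\{\tr,\fa\}$ and let $Z$ be the constant valuation with reply $\neg j$.
Add two valuations $H_0$ and $H_1$ to the two constant ones, with these replies
and derivatives:
\[
\begin{array}{c|ccc}
 & b & a & \text{any other atom}\\\hline
H_0 & \tr,\ H_0 & j,\ H_1 & \neg j,\ Z\\
H_1 & \neg j,\ Z & j,\ H_1 & \neg j,\ Z
\end{array}
\]
Each query leads to a valuation at which the same query gives the same reply and
changes nothing, so this algebra is contractive. Evaluation over $H_0$ follows
the run under $\alpha_j$ as long as the queries form a word in $b^*a^*$. At the
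first query that violates this it moves to $Z$, where it stays.

Over $H_0$, the statement $a\lef b\rig c$ has result $j$ and ends in $H_1$.
By~\eqref{eq:probe}, $P/H_0=j$ and $y_a(\partial_P(H_0))=j$, so
$\partial_P(H_0)\ne Z$. Therefore the run of $P$ under $\alpha_j$ has its trace
in $b^*a^*$ and has value $j$. As this holds for both $j$, $P$ reads $a$. The
same argument, with $c$ for $a$ and with reply \fa\ to $b$ at $H_0$, shows that
$P$ reads $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Since ${=_K}\subseteq{=_\con}$, the first claim follows from
Lemmas~\ref{lem:key} and~\ref{lem:monitor}. If $t\in\Bin(X)$ expressed the
conditional, then substituting $a,b,c$ for $x,y,z$, and $a$ for any other
variable, would contradict the first claim.
\end{proof}

\section{Expressiveness modulo $=_\wm$}
\label{sec:wm}
In this section we extend the second claim of Theorem~\ref{thm:cr}. The first
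claim does not extend, for it is observed in \cite[Section~12]{BP08} that
$a\lef b\rig c=_\wm(\neg b\leftor a)\leftand(b\leftor c)$. Whether the conditional
itself is expressible modulo $=_\wm$ is posed there as an open question.

\begin{theorem}
\label{thm:wm}
If $|A|>1$, the conditional is not expressible modulo $=_\wm$, and hence not
modulo $=_\fr$, $=_\rp$ or $=_\con$.
\end{theorem}

\begin{proof}
Let $a,b\in A$ be distinct. We first define an algebra that counts queries. Its
valuations are $\tr_\RV$ and $0,1,\dots,6$, where $6=\fa_\RV$. At $k<6$, the atom
$a$ replies \tr\ and moves to the least odd number $\ge k$, and every other atom
replies \fa\ and moves to the least even number $\ge k$. Repeating a query gives
the same reply and changes nothing, so the algebra is contractive.

At each valuation, atoms with equal replies have equal derivatives. Suppose that
$G=\partial_d(H)$ and $y_e(G)=y_d(H)$. Then $y_e(G)=y_d(G)$, so
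$\partial_e(G)=\partial_d(G)=G$. Both conclusions of the condition for \wm\ now
follow from contractivity, so the algebra is weakly memorizing. Starting from
$0$, the queries $(ab)^n$ lead to $\min(2n,6)$, where $a$ replies \tr\ exactly if
$n\le2$.

Assume that $t\in\Bin(X)$ expresses the conditional modulo $=_\wm$. Given an
assignment $\beta:X\to\{\tr,\fa\}$, substitute $a\circ(b\circ\beta(v))$ for each
variable $v$. Over any valuation this statement queries $a$, then $b$, and returns
$\beta(v)$. So if the run of a term under $\beta$ makes $n$ queries, the instance
of that term makes the queries $(ab)^n$ and returns the value of the run. For
$x\lef y\rig z$ we have $n=2$. Applying~\eqref{eq:probe} with $H=0$ and $d=a$, we
find that under every $\beta$ the term $t$ makes at most two queries and has the
same value as $x\lef y\rig z$.

Take $\beta$ with $\beta(x)\ne\beta(z)$. If $\beta(y)=\tr$, then changing either
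$\beta(y)$ or $\beta(x)$ changes the value of $t$. By (D) both variables are
queried, so the trace is $yx$ or $xy$. If $\beta(y)=\fa$, the trace is likewise
$yz$ or $zy$. The first query is the same in all runs, so it is $y$, and the
traces are $yx$ and $yz$. By (D), these are the traces under all assignments with
$y\mapsto\tr$ and $y\mapsto\fa$, respectively. Thus, with $X$ as the set of atoms
and $x,y,z$ in the roles of $a,b,c$, the term $t$ reads both $x$ and $z$. This
contradicts Lemma~\ref{lem:key}.
\end{proof}

\section{Conclusions}
\label{sec:conc}
The functional incompleteness of the binary connectives rests on one
combinatorial fact, Lemma~\ref{lem:key}, in which no valuation congruence occurs.
Each congruence enters only through a finite valuation algebra that makes enough
of the trace observable.

Theorem~\ref{thm:wm} completes the picture for the six congruences
of~\cite{BP08}. For the remaining two, memorizing and static valuation
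congruence, it is shown there that $(y\leftand x)\leftor(\neg y\leftand z)$
expresses the conditional. We do not decide whether each individual propositional
statement is congruent modulo $=_\wm$ to one in $\Bin(A)$.

\paragraph{Related work.}
The sources of the ideas used above are as follows.
\begin{enumerate}
\item The closest work is \cite[Section~12 and Appendix~A]{BP08}, which together
with its journal version~\cite{BP11} is the only earlier proof known to us. All
numbering, and the description of the case \wm\ as open, refer to the arXiv
version. From that proof we take the test statement $a\lef b\rig c$ and the plan
of excluding a more general property by induction: reading both $a$ and $c$ is a
variant of its property $\phi_{a,b,c}$. Observing side effects through a context
$\_\circ d$ is also used in \cite[Lemma~6.1]{BP08}. The new step is to argue about
calls in four fixed runs. This removes the need for basic forms modulo
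contraction, for the auxiliary operators $\tr_a$ and $\fa_a$, for isolating a
subterm $f(b,t')$ in a context, and for the case distinction that follows.

\item Evaluation trees are due to Staudt~\cite{Sta12}, and their paths are studied
by Bergstra and Ponse in~\cite{BP15}. We use only their definition. Our runs are
the \emph{reply stable} evaluations of Bergstra~\cite{Ber10}.

\item The proof of Theorem~\ref{thm:wm} uses the standard observation that a
decision tree must query every variable to which its value is sensitive (see,
e.g.,~\cite{BW02}).
\end{enumerate}

\end{document}
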